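\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\let\epsilon=\varepsilon
\newcommand{\G}{\mathcal{G}}
\newcommand{\emm}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}

\title{A Short Proof of All-temperature Sampling\\ on Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galanis, Goldberg and Smolarova proved that the random-cluster model on $\G(n,d/n)$ admits polynomial-time approximate sampling and counting at every temperature, when $d$ is large and the real parameter $q$ is large in terms of $d$. The difficulty is that sets of up to $\Theta(\log n)$ vertices need not expand, so the usual convergence conditions for polymer models fail.

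We give a short, self-contained proof of their theorem. We describe each of the two phases by a random vertex set whose weight factorises over its components. We then show that a block dynamics for such a model converges in polynomial time as soon as a Peierls bound holds at one logarithmic scale. The proof uses no spatial mixing, monotonicity or mixing on trees, and no structure theory for the giant component. It also lowers the requirement on $q$ from $\exp(\Omega(d\log d))$ to a polynomial in $d$.
\end{abstract}

\section{Introduction}

At low temperatures, the Gibbs distribution of a ferromagnetic model typically splits into phases, and local Markov chains take exponential time to move between them. For the Potts model, approximate counting is \#BIS-hard on general graphs \cite{GJ}. On lattices and expanders, the polymer method \cite{HPR,JKP} gives efficient algorithms by treating each phase as a gas of rare defects. The random graph $\G(n,d/n)$ is a harder case, because it contains many small, poorly attached pieces on which defects are not rare.

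We consider the random-cluster (RC) model with real parameters $q>1$ and $\beta>0$ on a graph $G=(V,E)$. A \emph{configuration} is a set $F\subseteq E$, and its \emph{clusters} are the components of $(V,F)$. Writing $c(F)$ for the number of clusters, the weights, the partition function and the Gibbs distribution are
\[
w(F)=q^{c(F)}(\emm^\beta-1)^{|F|},\qquad Z=\sum_{F\subseteq E}w(F),\qquad \pi(F)=w(F)/Z.
\]
Our purpose is to give a simple proof of the main theorem of Galanis, Goldberg and Smolarova \cite[Theorem~1]{GGS}, in the following form.

\begin{theorem}\label{thm:main}
There are absolute constants $d_0$ and $C$ such that, for all reals $d\geq d_0$ and $q\geq d^C$, some randomised algorithm has the following property w.h.p.\ over $G\sim\G(n,d/n)$, simultaneously for all $\beta>0$. Given $G$ and $\epsilon\in(0,1)$, it runs in time $(n/\epsilon)^{O(d)}$ and returns a configuration whose law is within TV-distance $\epsilon$ of $\pi$, together with a number $\hat Z$ that satisfies $\hat Z=(1\pm\epsilon)Z$ with probability at least $3/4$.\footnote{The algorithm is given $q$ and $\emm^\beta$, and an arithmetic operation or a biased coin toss counts as one step. For rational $q$ and $\emm^\beta$, all weights and probabilities that it computes are rationals of polynomial size. Other parameters can be rounded first: multiplying $q$ and $\emm^\beta-1$ by factors in $[1,1+\epsilon/n^3]$ changes each $w(F)$ by a factor $1+O(\epsilon/n)$.}
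\end{theorem}

The range of $q$ is wider than in \cite{GGS}, where $q\geq\exp(\Omega(d\log d))$ is needed, and the exponent in the running time does not depend on $q$. We have not optimised the constants. The paper \cite{GGS} also analyses the single-edge Glauber dynamics and gives a second, deterministic counting algorithm; we do not address those results.

\subsection{Discussion and Further Related Work}

Helmuth, Jenssen and Perkins \cite{HJP} obtained all-temperature algorithms on random regular graphs, for large $q$, by approximating $\pi$ with a mixture of an ordered and a disordered polymer model. We keep this plan, and also their idea of ruling out other configurations by bounding $c(F)/|V|+|F|/|E|$.

For $\G(n,d/n)$, the proof in \cite{GGS} defines ordered polymers through connectivity to the giant cluster, which is controlled using the expansion of the kernel of the graph. Bounds on these polymers give weak spatial mixing within a phase, and this is combined with monotonicity and with mixing bounds on wired trees. Chen, Galanis, Goldberg, Mifsud, Smolarova and Zhang \cite{CGGMSZ} build on that proof. With a finer analysis of Poisson trees, they obtain a near-linear-time sampler for integer $q$. We know of no other proof of the theorem. We take from \cite{GGS} the observation that expansion should be required only of sets of size $\Omega(\log n)$, but we use none of its lemmas.

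The work closest to our mixing argument is that of Galanis and \v{S}tefankovi\v{c} \cite{GS} on random regular graphs, which covers all real $q>2$. They exchange the small disagreement components of two independent equilibrium samples to prove a weak Poincar\'e inequality. This gives mixing from warm starts, which they supply by annealing, as in \cite{EEGP,HMRW}. We use the same exchange idea, whose earlier forms appear in \cite{JS,vdB}. The difference is that one of our two samples comes from the chain itself, at a time when its law is \emph{locally stationary} in the sense of Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW}. Both the exchange and the Peierls argument remain valid for such a law, so we need neither a Poincar\'e inequality nor a warm start.

Our ordered polymers come from the random colouring of clusters used in \cite{BGJ,CM}; the resulting identity for $Z$ is also used in \cite{BBC}. For integer $q$ they are the Potts polymers of \cite{JKP}. The reduction from counting to sampling is standard; see \cite{CGGPSV} for the polymer setting.

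\subsection{Overview: vertex polymers and local stationarity}

Two changes account for the simplification. The first concerns the ordered phase, where the factor $q^{c(F)}$ is non-local. Colour each cluster red with probability $1/q$, and let $S$ be the set of vertices that are not red. Outside $S$ the model is independent percolation, which can be summed exactly whether or not the red part is connected. The remaining weight factorises over the components of $G[S]$ and is at most $q^{|S|}\emm^{-\beta e(S,\overline S)}$, where $e(S,\overline S)$ is the size of the cut. So we never need to decide which vertices are joined to the giant cluster. For the disordered phase we take $S$ to be the set of non-isolated vertices, and from then on the two phases are treated together.

The second change concerns sampling $S$. We run the heat-bath dynamics on connected blocks of logarithmic size. Relative entropy can drop substantially only a polynomial number of times, so the chain soon reaches a law $\nu$ that no block update changes by much. Take $S\sim\nu$ and an independent sample $T$ from the target $\mu$. Exchanging $S$ and $T$ on a small component of $S\cup T$ then barely changes their joint law. A large component is unlikely, since it would have a low-weight witness inside a single block. Hence we can exchange all the components, which turns $S$ into $T$ and shows that $\nu$ is close to $\mu$.

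\section{Proof Outline of Theorem~\ref{thm:main}}

Throughout, $d_0$ and $C$ are sufficiently large, $d\geq d_0$, $q\geq d^C$, and $n$ is large in terms of $d$ and $q$. Logarithms are natural. We write
\[
\alpha=1/100,\qquad m=|E|,\qquad b=\emm^\beta,\qquad x=b-1.
\]
For $A\subseteq V$, let $\overline A=V\setminus A$, let $E(A)$ be the set of edges inside $A$, and let $e(A)=|E(A)|$. For disjoint $A,B$, let $e(A,B)$ be the number of edges between them. Connectedness and components of a vertex set always refer to the subgraph of $G$ that it induces.

\subsection{Graph properties}

Call a set $A$ \emph{half-connected} if it is contained in a connected set of size at most $2|A|$. The following properties are proved by union bounds in Appendix~\ref{app:graph}.

\begin{proposition}\label{prop:graph}
W.h.p., $G\sim\G(n,d/n)$ satisfies the following.
\begin{enumerate}[(G1)]
\item $|m-dn/2|\leq n$, and $e(A,B)\geq \frac dn|A||B|-\sqrt d\,n$ for all disjoint $A,B\subseteq V$.
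\item For every $k$, there are at most $n^3(\emm d)^k$ connected sets of size $k$.
\item Every half-connected $A$ with $|A|\leq\alpha n$ has $e(A)\leq\frac d{10}\max\{|A|,\log n\}$. If also $|A|\geq\log n$, then $e(A,\overline A)\geq\frac{9d}{10}|A|$.
\end{enumerate}
\end{proposition}

These properties do not involve $q$ or $\beta$. All our statements about the RC model are for a fixed graph that satisfies them.

\subsection{Phases of the RC model}

Since $\sum_F x^{|F|}=b^m$ and $w(\emptyset)=q^n$, we have
\begin{equation}\label{eq:Z}
Y:=\max\{q^n,b^m\}\ \leq\ Z\ \leq\ q^nb^m.
\end{equation}
Define $y_\dis,y_\ord\in(0,1]$ by $q^n=Y^{y_\dis}$ and $b^m=Y^{y_\ord}$.

\begin{definition}[Phases]
A configuration lies in the \emph{disordered phase} $\dis$ if it has at most $\alpha n$ non-isolated vertices. It lies in the \emph{ordered phase} $\ord$ if it has a cluster with at least $(1-\alpha)n$ vertices. A phase $\phi\in\{\dis,\ord\}$ is \emph{active} if $y_\phi\geq3/4$. A configuration is \emph{exceptional} if it lies in no active phase.
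\end{definition}

At least one phase is active for every $\beta$. The next lemma is proved in Appendix~\ref{app:phases}.

\begin{lemma}\label{lem:phases}
For all $\beta>0$, the exceptional configurations have total $\pi$-probability at most $q^{-\alpha^2n/4}$.
\end{lemma}

\subsection{Polymer models and block dynamics}

In this subsection $G$ may be any graph, and $L$ is a positive integer.

\begin{definition}[Polymer model]
A function $W:2^V\to[0,\infty)$ is \emph{multiplicative} if $W(\emptyset)=1$ and $W(A\cup B)=W(A)W(B)$ for all disjoint $A,B$ with $e(A,B)=0$. The \emph{polymers} of $S\subseteq V$ are its components, and $\Omega_L$ is the family of sets whose polymers all have size at most $L$. The \emph{polymer model} of $W$ is the distribution $\mu(S)=W(S)/\Xi$ on $\Omega_L$, where $\Xi=\sum_{S\in\Omega_L}W(S)$.
\end{definition}

A \emph{block} is a non-empty connected set of size at most $4L$. From state $S$, the \emph{block dynamics} picks a block $K$ uniformly at random and resamples $S\cap K$ according to $\mu$, conditioned on $S\setminus K$. A \emph{witness} is a half-connected set $A$ with $L\leq|A|<2L$. Note that every witness is contained in a block.

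\begin{theorem}\label{thm:mixing}
Let $W$ be multiplicative, let $N$ be the number of blocks, and let $\delta$ be the sum of $W(A)$ over all witnesses $A$. The law $\nu_t$ of the block dynamics after $t\geq1$ steps from the empty set satisfies
\[
\tv{\nu_t-\mu}\leq 2\delta+3N\sqrt{\frac{\log\Xi}{2t}}.
\]
\end{theorem}

Individual small polymers may have large weight here, which is what $\G(n,d/n)$ requires. In Section~\ref{sec:polymers} we approximate $\pi$ using one polymer model for each active phase, with $\delta\leq\emm^{-L}$. In Section~\ref{sec:mixing} we prove Theorem~\ref{thm:mixing} and deduce Theorem~\ref{thm:main}.

\section{Polymers for the ordered and disordered phases}\label{sec:polymers}

\subsection{Vertex polymers}

Draw $F\sim\pi$ and colour each of its clusters red independently with probability $1/q$. Let $S_\dis=V(F)$ be the set of endpoints of edges of $F$, and let $S_\ord$ be the set of vertices that are not red. For $H\subseteq E(S)$, write $c_S(H)$ for the number of components of the graph $(S,H)$, and define
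\begin{align*}
W_\dis(S)&=q^{-|S|}\sum_{H\subseteq E(S):\,V(H)=S}q^{c_S(H)}x^{|H|},\\
W_\ord(S)&=b^{-e(S)-e(S,\overline S)}\sum_{H\subseteq E(S)}(q-1)^{c_S(H)}x^{|H|}.
\end{align*}
Both functions are multiplicative. Indeed, the sums factorise over the polymers of $S$, and $e(S)+e(S,\overline S)$ counts the edges meeting $S$, each of which meets exactly one polymer.

When $W_\phi(S)>0$, let $Q_\phi(S,\cdot)$ be the law of the following random configuration. Independently for each polymer $\gamma$ of $S$, choose $H\subseteq E(\gamma)$ with probability proportional to its term in $W_\phi(\gamma)$, and take the union of these sets. If $\phi=\ord$, also include each edge of $E(\overline S)$ independently with probability $x/b$. When $W_\phi(S)=0$, the choice of $Q_\phi(S,\cdot)$ is immaterial.

\begin{lemma}\label{lem:joint}
For all $F\subseteq E$ and $S\subseteq V$,
\begin{align*}
w(F)\,\P(S_\dis=S\mid F)&=q^n\,W_\dis(S)\,Q_\dis(S,F),\\
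w(F)\,\P(S_\ord=S\mid F)&=b^m\,W_\ord(S)\,Q_\ord(S,F).
\end{align*}
\end{lemma}
\begin{proof}
Both sides of the first identity vanish unless $V(F)=S$, in which case both equal $q^{n-|S|+c_S(F)}x^{|F|}$. Both sides of the second vanish if an edge of $F$ joins $S$ to $\overline S$. Otherwise, let $k$ be the number of clusters inside $S$. The left side is $q^{c(F)}x^{|F|}(1-1/q)^k(1/q)^{c(F)-k}=(q-1)^kx^{|F|}$. The right side has the same value, since its powers of $b$ cancel by $m=e(S)+e(S,\overline S)+e(\overline S)$.
\end{proof}

\subsection{Truncating the polymers}

Fix an integer $L$ with $\log n\leq L\leq\alpha n/3$. One Peierls bound controls both the witnesses and the error from discarding large polymers.

\begin{lemma}\label{lem:peierls}
Let $\phi$ be active. The sum of $W_\phi(A)$ over half-connected sets $A$ with $L\leq|A|\leq\alpha n$ is at most $\emm^{-L}$. Moreover, $\sum_{S\subseteq V}W_\phi(S)\leq 2^{n^2}$.
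\end{lemma}
\begin{proof}
Let $A$ be such a set, of size $a$. By (G1), $4dn/9\leq m\leq 9dn/16$. If $\dis$ is active, then $b^m\leq q^{4n/3}$, so $b\leq q^{3/d}$. As $V(H)=A$ implies $c_A(H)\leq a/2$, (G3) gives
\[
W_\dis(A)\leq q^{-a/2}\,b^{e(A)}\leq q^{-a/2+3a/10}=q^{-a/5}.
\]
If $\ord$ is active, then $b^m\geq q^{3n/4}$, so $b\geq q^{4/(3d)}$, and (G3) gives
\[
W_\ord(A)\leq q^{a}\,b^{-e(A,\overline A)}\leq q^{a-6a/5}=q^{-a/5}.
\]
By (G2), there are at most $\sum_{k\leq2a}2^kn^3(\emm d)^k\leq2n^3(2\emm d)^{2a}$ half-connected sets of size $a$. Since $n\leq\emm^a$ and $q\geq d^C$, their total weight is at most $\emm^{-2a}$. Summing over $a\geq L$ proves the first claim.

For the second, sum Lemma~\ref{lem:joint} over $F$ and $S$ and use \eqref{eq:Z}. This gives $\sum_SW_\ord(S)=Z/b^m\leq q^n$ and, when $\dis$ is active, $\sum_SW_\dis(S)=Z/q^n\leq b^m\leq q^{4n/3}$.
\end{proof}

Set $M_\dis=q^n$ and $M_\ord=qb^m$. The extra factor $q$ compensates for the giant cluster being red only with probability $1/q$. Our approximation to $w$ is
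\begin{equation}\label{eq:mixture}
\tilde w(F)=\sum_{\phi\text{ active}}M_\phi\sum_{S\in\Omega_L}W_\phi(S)\,Q_\phi(S,F).
\end{equation}

\begin{proposition}\label{prop:mixture}
For all $\beta>0$, we have $\|\tilde w-w\|_1\leq3\emm^{-L}Z$.
\end{proposition}
\begin{proof}
Define $w^*$ as in \eqref{eq:mixture}, but with the inner sum over all $S$ with $|S|\leq\alpha n$. By Lemma~\ref{lem:joint}, $w^*(F)=w(F)\sum_{\phi\text{ active}}\theta_\phi(F)$, where
\[
\theta_\dis(F)=\mathbf 1\{|V(F)|\leq\alpha n\},\qquad \theta_\ord(F)=q\,\P(|S_\ord|\leq\alpha n\mid F).
\]
If $F$ is ordered, then $\theta_\dis(F)=0$ and $\theta_\ord(F)=1$, because $|S_\ord|\leq\alpha n$ exactly when the largest cluster is red. If $F$ is disordered, then $\theta_\dis(F)=1$ and $\theta_\ord(F)\leq q2^nq^{-n/2}$, because $|S_\ord|\leq\alpha n$ requires at least $n/2$ isolated vertices to be red. For exceptional $F$ we use $|w^*(F)-w(F)|\leq qw(F)$ and Lemma~\ref{lem:phases}. Altogether,
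\[
\|w^*-w\|_1\leq\big(q2^nq^{-n/2}+q^{1-\alpha^2n/4}\big)Z\leq\emm^{-n}Z\leq\emm^{-L}Z.
\]

Next, every $S\in\Omega_L$ has $|S|\leq\alpha n$. Otherwise, as $L\leq\alpha n/3$, its polymers could be divided into two groups with at least $\alpha n/3$ vertices each, and the absence of edges between the groups would contradict (G1). Thus $\tilde w$ is obtained from $w^*$ by dropping the sets $S$ that have a polymer $A$ with $L<|A|\leq\alpha n$. Such a set has $W_\phi(S)=W_\phi(A)W_\phi(S\setminus A)$. By Lemma~\ref{lem:peierls}, the dropped sets therefore have total weight at most $\emm^{-L}\sum_{|S|\leq\alpha n}W_\phi(S)$. Hence $\|w^*-\tilde w\|_1\leq\emm^{-L}\|w^*\|_1\leq2\emm^{-L}Z$.
\end{proof}

\section{Convergence of the block dynamics and proof of Theorem~\ref{thm:main}}\label{sec:mixing}

We work first in the setting of Theorem~\ref{thm:mixing}. Let $\nu$ be a distribution whose support is contained in that of $\mu$, and let $\nu^K$ be the result of applying the update at block $K$ to $\nu$. Then
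\begin{equation}\label{eq:update}
\nu^K(S)=\mu(S)\,h_K(S\setminus K)\qquad(S\in\Omega_L),
\end{equation}
where $h_K$ is the ratio of the laws of $S\setminus K$ under $\nu$ and $\mu$, with $0/0=0$. We measure how far $\nu$ is from being locally stationary by
\[
\eta(\nu)=\sum_{\text{blocks }K}\tv{\nu-\nu^K}.
\]

\begin{lemma}\label{lem:local}
For every such $\nu$, we have $\tv{\nu-\mu}\leq2\delta+3\eta(\nu)$.
\end{lemma}
\begin{proof}
Let $(S,T)$ have law $\lambda=\nu\otimes\mu$. Call the pair \emph{bad} if $S\cup T$ has a component with more than $4L$ vertices.

\smallskip\noindent\emph{Exchanging small components.} For a block $K$, define $\sigma_K$ on $\Omega_L\times\Omega_L$ as follows. If $K$ is a component of $S\cup T$, it exchanges $S\cap K$ with $T\cap K$; otherwise it does nothing. This map preserves $S\cup T$, so it is an involution. It moves whole polymers between the two sets without merging any, so it preserves $\mu(S)\mu(T)$. It also preserves $S\setminus K$. By \eqref{eq:update}, $\nu^K\otimes\mu$ is invariant under $\sigma_K$, and therefore the image $\sigma_K\lambda$ of $\lambda$ satisfies $\tv{\sigma_K\lambda-\lambda}\leq2\tv{\nu-\nu^K}$.

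Let $\sigma$ be the composition of all the maps $\sigma_K$, in any order. Bijections preserve TV-distance, so the triangle inequality gives $\tv{\sigma\lambda-\lambda}\leq2\eta(\nu)$. If $(S,T)$ is not bad, then $\sigma(S,T)=(T,S)$. Comparing first coordinates, we obtain
\begin{equation}\label{eq:swap}
\tv{\nu-\mu}\leq2\eta(\nu)+\lambda(\text{bad}).
\end{equation}

\smallskip\noindent\emph{A bad pair has a witness.} Say that $A$ \emph{occurs} in $S$ if $A$ is a union of polymers of $S$. Given a bad pair, list the vertices $v_1,v_2,\dots$ of a component of size more than $4L$ so that every initial segment is connected. Let $A_i$ and $B_i$ be the unions of the polymers of $S$ and of $T$, respectively, that meet $\{v_1,\dots,v_i\}$. Then $A_i\cup B_i$ contains $v_1,\dots,v_i$ and is connected. The sizes $|A_i|$ and $|B_i|$ start from zero and grow by at most $L$ at each step. So at the first $i$ with $\max\{|A_i|,|B_i|\}\geq L$, the larger of the two sets has size less than $2L$ and makes up at least half of $A_i\cup B_i$. It is thus a witness that occurs in $S$ or in $T$.

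\smallskip\noindent\emph{Witnesses are unlikely.} Assign each witness to one block containing it. If $A\subseteq K$ occurs in $S$, then $\nu^K(S)=W(A)\,\nu^K(S\setminus A)$ by \eqref{eq:update}. Summing over such $S$ shows that $A$ occurs with $\nu^K$-probability at most $W(A)$. Hence the $\nu$-probability that some witness assigned to $K$ occurs is at most
\[
\tv{\nu-\nu^K}+\sum_{A\text{ assigned to }K}W(A).
\]
Summing over $K$, some witness occurs in $S$ with probability at most $\eta(\nu)+\delta$. Since $\eta(\mu)=0$, the corresponding bound for $T$ is $\delta$. So $\lambda(\text{bad})\leq\eta(\nu)+2\delta$, and \eqref{eq:swap} completes the proof.
\end{proof}

It remains to find a time at which $\eta$ is small. For this we use an entropy argument, as in \cite{LMRRW}.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $D(\nu\|\mu)=\sum_S\nu(S)\log\frac{\nu(S)}{\mu(S)}$. The set $S\setminus K$ has the same law under $\nu$ and $\nu^K$, so \eqref{eq:update} gives $D(\nu\|\mu)=D(\nu\|\nu^K)+D(\nu^K\|\mu)$. Pinsker's inequality states that $D(\nu\|\nu^K)\geq2\tv{\nu-\nu^K}^2$. Since $\nu_{s+1}=\frac1N\sum_K\nu_s^K$, convexity of $D$ and Cauchy--Schwarz yield
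\[
D(\nu_s\|\mu)-D(\nu_{s+1}\|\mu)\ \geq\ \frac2N\sum_K\tv{\nu_s-\nu_s^K}^2\ \geq\ \frac{2\eta(\nu_s)^2}{N^2}.
\]
Now $D(\nu_0\|\mu)=\log\Xi$ and $D\geq0$, so some $s<t$ has $\eta(\nu_s)\leq N\sqrt{(\log\Xi)/(2t)}$. Apply Lemma~\ref{lem:local} to $\nu_s$, and note that $\tv{\nu_t-\mu}\leq\tv{\nu_s-\mu}$ because $\mu$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (G1)--(G3). It suffices to achieve errors $O(\epsilon)$ for all $\epsilon$ below a small constant. Set $L=\lceil3\log(n/\epsilon)\rceil$. If $L>\alpha n/3$, then $2^m=(n/\epsilon)^{O(d)}$ and we enumerate all configurations. So assume $L\leq\alpha n/3$, and note that $\emm^{-n}\leq\emm^{-L}\leq\epsilon/n^3$.

\smallskip\noindent\emph{Sampling polymers.} Let $\phi$ be active and $z\in(0,1]$. Let $\mu_{\phi,z}$ be the polymer model of the multiplicative function $z^{|S|}W_\phi(S)$, with normalising constant $\Xi_\phi(z)$. By Lemma~\ref{lem:peierls}, it has $\delta\leq\emm^{-L}$ and $\Xi_\phi(z)\leq2^{n^2}$. By Theorem~\ref{thm:mixing}, $\lceil5(nN\emm^L)^2\rceil$ steps of the block dynamics give a sample within TV-distance $3\emm^{-L}\leq3\epsilon/n^3$ of $\mu_{\phi,z}$.

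By (G2), $N\leq n^4(\emm d)^{4L}$, and the blocks can be listed in time $\mathrm{poly}(n,N)$ by adding one vertex at a time. A step of the dynamics requires the weights of at most $2^{4L}$ sets in $\Omega_L$. Each is a product of polymer weights, and by (G3) each polymer weight is a sum of at most $2^{dL/10}$ terms. So a sample takes time $(n/\epsilon)^{O(d)}$. The same enumeration lets us sample from $Q_\phi(S,\cdot)$ for $S\in\Omega_L$.

\smallskip\noindent\emph{Counting.} Let $J=2n^3$ and $z_j=(1+1/n)^{-j}$. Then $1\leq\Xi_\phi(z_J)\leq1+z_J2^{n^2}\leq1+2^{-n^2}\leq1+\epsilon$, and
\[
\Xi_\phi(1)=\Xi_\phi(z_J)\prod_{j=0}^{J-1}r_j^{-1},\qquad\text{where}\quad r_j=\E_{S\sim\mu_{\phi,z_j}}\big[(1+1/n)^{-|S|}\big]\in[1/\emm,1].
\]
Estimate each $r_j$ by an average $\hat r_j$ over $\lceil n^7/\epsilon^2\rceil$ independent runs of the sampler. By Hoeffding's inequality, $|\hat r_j-r_j|\leq4\epsilon/n^3$ except with probability $2\emm^{-2n}$. So, with probability at least $1-\emm^{-n}$, the numbers $\hat Z_\phi=M_\phi\prod_j\hat r_j^{-1}$ satisfy $\hat Z_\phi=(1\pm O(\epsilon))M_\phi\Xi_\phi(1)$ for all active $\phi$. We output $\hat Z=\sum_{\phi\text{ active}}\hat Z_\phi$. This is accurate because, by Proposition~\ref{prop:mixture},
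\[
\sum_{\phi\text{ active}}M_\phi\Xi_\phi(1)=\|\tilde w\|_1=(1\pm\epsilon)Z.
\]

\smallskip\noindent\emph{Sampling a configuration.} Choose an active phase $\phi$ with probability $\hat Z_\phi/\hat Z$, draw $S$ using the sampler for $\mu_{\phi,1}$, and output $F\sim Q_\phi(S,\cdot)$. By \eqref{eq:mixture} and the bounds above, the law of $F$ is within TV-distance $O(\epsilon)$ of $\tilde w/\|\tilde w\|_1$. By Proposition~\ref{prop:mixture}, the latter is within $O(\epsilon)$ of $\pi$.
\end{proof}

\appendix

\section{Proof of the properties of $\G(n,d/n)$}\label{app:graph}

We use two Chernoff bounds for a binomial variable $X$ \cite[Theorem~2.1 and Corollary~2.4]{JLR}:
\[
\P(X\leq\E X-t)\leq\emm^{-t^2/(2\E X)}\quad(t\geq0),\qquad\qquad\P(X\geq t)\leq\emm^{-t}\quad(t\geq7\,\E X).
\]
As in \cite{FR,GGS}, connected sets are handled by a union bound over spanning trees.

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
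(G1) The bound on $m$ follows from Chebyshev's inequality. For disjoint $A,B$, the variable $e(A,B)$ is binomial with mean $d|A||B|/n\leq dn/4$. It falls $\sqrt d\,n$ below its mean with probability at most $\emm^{-2n}$, and there are only $3^n$ pairs $(A,B)$.

(G2) By Cayley's formula, the expected number of $k$-vertex trees in $G$ is
\begin{equation}\label{eq:trees}
\binom nk k^{k-2}(d/n)^{k-1}\leq n(\emm d)^k.
\end{equation}
Apply Markov's inequality and take a union bound over $k\leq n$.

(G3) Fix $1\leq a\leq\alpha n$ and let $s=\max\{a,\log n\}$. A half-connected set of size $a$ lies in a tree of $G$ with at most $2a$ vertices. So fix a tree $\tau$ of the complete graph with at most $2a$ vertices, fix a set $A$ of $a$ of its vertices, and condition on $\tau\subseteq G$.

At most $a$ edges of $\tau$ lie inside $A$, and the number of other edges inside $A$ is binomial with mean at most $da/200$. As $a\leq ds/20$, we have $e(A)>ds/10$ with probability at most $\emm^{-ds/20}$. Also, $e(A,\overline A)$ stochastically dominates a binomial variable with mean $da(n-a)/n\in[0.99da,da]$. So if $a\geq\log n$, we have $e(A,\overline A)<0.9da$ with probability at most $\emm^{-ds/250}$.

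By \eqref{eq:trees}, the probability that some set of size $a$ violates (G3) is therefore at most
\[
\sum_{k\leq2a}n(\emm d)^k\,2^k\cdot2\emm^{-ds/250}\ \leq\ 4n(2\emm d)^{2s}\emm^{-ds/250}\ \leq\ n\emm^{-3s}\ \leq\ n^{-2}
\]
for large $d$. A union bound over $a$ finishes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:phases}}\label{app:phases}

\begin{proof}
Group the configurations by their partition of $V$ into clusters, which determines whether they are exceptional. Such a partition can be specified by a rooted spanning forest of $G$, in which each vertex either is a root or chooses a neighbour as its parent. By the AM--GM inequality and (G1), there are at most $\prod_v(1+\deg v)\leq(d+3)^n$ partitions.

Fix an exceptional partition. Let $c$ be its number of parts, $h$ the number of edges of $G$ inside parts, and $s_v$ the size of the part containing $v$. Put $\rho=n^{-2}\sum_vs_v$. The configurations with this partition have total weight at most
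\[
q^cb^h=Y^\kappa,\qquad\text{where}\quad\kappa=y_\dis\frac cn+y_\ord\frac hm.
\]
To bound $h$, form a set $A$ by including each part independently with probability $1/2$. Then $\E\,e(A,\overline A)=(m-h)/2$ and $\E\,|A||\overline A|=(1-\rho)n^2/4$. Averaging (G1) gives $m-h\geq(1-\rho)dn/2-2\sqrt d\,n$. Since $|m-dn/2|\leq n$ and $d$ is large, it follows that
\[
h/m\leq\rho+\alpha^2/4.
\]
We claim that $\kappa\leq1-\alpha^2/2$. There are three cases.
\begin{enumerate}
\item The partition is disordered and $y_\dis<3/4$. Then $\rho\leq\alpha$, so $\kappa\leq3/4+\alpha+\alpha^2/4$.
\item The partition is ordered and $y_\ord<3/4$. Then $c\leq\alpha n+1$, so $\kappa\leq\alpha+1/n+3/4$.
\item The partition is neither ordered nor disordered. We use the identity
\[
\frac cn+\rho=\frac1n\sum_{v\in V}\Big(\frac1{s_v}+\frac{s_v}n\Big).
\]
Each isolated vertex contributes $1+1/n$ to the sum. There are more than $\alpha n$ other vertices. Each of them has $2\leq s_v\leq(1-\alpha)n$ and so, by convexity, contributes at most $1-\alpha+2/n$. Hence $\kappa\leq1-\alpha^2+2/n+\alpha^2/4$.
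\end{enumerate}
This proves the claim. Since $Z\geq Y\geq q^n$ and $q\geq d^C$, the exceptional configurations have probability at most $(d+3)^nq^{-\alpha^2n/2}\leq q^{-\alpha^2n/4}$.
\end{proof}

\end{document}
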